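\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introA}{Theorem \ref{THM:main}}
\newtheorem*{introB}{Theorem \ref{THM:perturb}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\oo}{\bigcirc}
\newcommand{\ii}{\,|\,}
\newcommand{\be}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\title{The Convex Geometry of Directed and Labeled Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
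Poirier and Tradler showed that directed planar trees index the cells of a subdivided product of an associahedron and a simplex, and Pilaud showed that they index the faces of a convex polytope. We prove a convex realization theorem, with explicit vertices, in which the simplex is replaced by an arbitrary polytope and the associahedron by any simple polytope whose faces are indexed by trees under contraction. It contains the assocoipahedra, Pilaud's pebble tree polytopes and the multiplihedra, and it produces multiplihedra with any number of outputs. We also show that the original subdivision becomes a convex polytope after an arbitrarily small displacement of its vertices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{SEC:Introduction}

The faces of Stasheff's associahedron \cite{S} correspond to planar trees with one output. Trees with several outputs enter when an associative product is combined with a co-inner product, as in the $V_\infty$ algebras of Tradler and Zeinalian \cite{TZ}. Let $\alpha$ be a word that marks each of $n$ legs as incoming or outgoing, with $k\geq 1$ of them outgoing. The main theorem of Poirier and Tradler \cite[Theorem 3.10]{PT} says that the directed planar trees of type $\alpha$ index the cells of a subdivision of $K_{n-1}\times\Delta^{k-1}$, the product of an associahedron and a simplex. They call this cell complex the assocoipahedron.

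The strongest subsequent result that we know of is due to Pilaud \cite{P}. He introduced pebble trees, which amount to planar trees carrying several systems of directions at once, and proved that they index the faces of simple convex polytopes. Every assocoipahedron is combinatorially a face of one of these polytopes.

In this paper, we show that convexity depends neither on the simplex nor on planarity. We start from three pieces of data. The first is a \emph{tree polytope} $K$, such as an associahedron, a cyclohedron or a permutahedron (Definition \ref{DEF:tree-polytope}). The second is an arbitrary polytope $P\subseteq\R^d$. The third is an arbitrary choice $u$ of a vector in $\R^d$ for each edge that a tree can have. We map metric trees to $\R^d$ with these velocities and record how they meet the normal fan of $P$. This gives a finite poset $\T(K,P,u)$ of trees labeled by faces of $P$ (Definition \ref{DEF:labeled}). In Section \ref{SEC:Realization} we prove the following.

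\begin{introA}
For all $K$, $P$ and $u$, the poset $\T(K,P,u)$ is the poset of nonempty faces of a convex polytope of dimension $\dim K+\dim P$. After a dilation of $K$, the vertices of such a polytope are the points $(x_T,w_T)$ of Definition \ref{DEF:coordinates}.
\end{introA}

For an associahedron $K$ and suitable $u$, the theorem specializes as follows; see Proposition \ref{PROP:examples}. Here $\Delta$ is the standard simplex in $\R^k$.
\begin{center}
\begin{tabular}{ll}
$P$ & resulting polytopes\\ \hline
$\Delta$ & assocoipahedra \cite{PT,P}\\
a product of simplices & pebble tree polytopes with at least two leaves \cite{P}\\
$[1,2]$ & multiplihedra \cite{F}\\
$\conv(\Delta\cup 2\Delta)$ & multiplihedra with $k$ outputs
\end{tabular}
\end{center}
The faces in the last row are painted directed planar trees. For $k\geq2$ we know of no earlier proof that these form even the cells of a ball. The resulting polytopes need not be simple, so they cannot in general be faces of pebble tree polytopes (Example \ref{EX:painted}).

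The polytopes of \cite{P} recover the face poset of the assocoipahedron. In Section \ref{SEC:Vertices} we recover its geometry as well.

\begin{introB}
There are explicit simple polytopes $Z^\eps_\alpha$, for small $\eps>0$, whose nonempty faces are indexed by the $\alpha$-trees. As $\eps\to0$, each face converges to the cell that Poirier and Tradler assign to the same tree. The vertices move along straight lines and keep their simplex coordinates.
\end{introB}

Several ingredients come from elsewhere. For balanced integral $u$, our labeled trees are essentially the combinatorial types of tropical stable maps to a fan, whose cone complex was studied by Ranganathan \cite{R}. The integral in Lemma \ref{LEM:branch} is a version, for a segment or a ray, of the support function of a monotone path polytope of Billera and Sturmfels \cite{BS}. As in \cite{P}, the proof ends by checking wall-crossing inequalities, and absorbing errors in a large multiple of $K$ is a standard device. The new ingredient is the function \eqref{EQN:Phi}, a corrected Dirichlet energy, which is convex for each fixed tree and is also compatible with contracting edges. For other generalizations of the multiplihedra, see \cite{DF,AD,CP,KP,FGT}.

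\section{Preliminaries on Labeled Trees}\label{SEC:Trees}

In this section, we define the poset $\T(K,P,u)$ and show that it indexes the cones of a complete fan. We then identify it with posets of directed trees for three choices of $P$.

Fix $n\geq 3$ and write $[n]=\{1,\dots,n\}$. All trees have $n$ external edges, called \emph{legs}, which are numbered by $[n]$. The words \emph{vertex} and \emph{edge} refer to interior vertices and interior edges, and all vertices have valence at least $2$. An oriented edge or leg \emph{points to} the set $J\subset[n]$ of legs whose ends lie ahead of it. The unordered partition $J|J^c$ is its \emph{split}. A tree is \emph{reduced} if it has no bivalent vertices. A reduced tree $S$ is determined by the splits of its edges, and $e\in S$ means that $e$ is one of these. The edges and legs of $S$ together are its \emph{branches}. Erasing the bivalent vertices of a tree $T$ gives a reduced tree $S_T$.

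\begin{defn}\label{DEF:tree-polytope}
A \emph{tree polytope} is a full-dimensional simple polytope
\[
K=\{x\in\R^m:\la \nu_e,x\ra\leq b_e\text{ for all }e\}
\]
whose facets are indexed by distinct splits $e$ of $[n]$, in such a way that the facets containing any given nonempty face are indexed by the edges of a reduced tree. We call these reduced trees the \emph{$K$-trees}. We say that $K$ has \emph{margin} $B$ if changing each $b_e$ by at most $B$ never changes the normal fan.
\end{defn}

Since $K$ is simple, it has some margin $B>0$, and its dilate $NK$ then has margin $NB$. Also, each $\omega\in\R^m$ has a unique expression
\begin{equation}\label{EQN:omega}
\omega=\sum_{e\in S}\ell_e\nu_e,\qquad\text{with $S$ a $K$-tree and all }\ell_e>0.
\end{equation}

\begin{ex}
Every convex realization of the associahedron $K_{n-1}$ is a tree polytope, with $m=n-3$. Its $K$-trees are the reduced planar trees with legs in cyclic order. Another source of examples is a simple polytope whose facets are indexed by distinct nonempty proper subsets $I$ of a finite set $G$, with intersecting facets indexed by nested or disjoint sets. Take $(G\times\{1,2\})\sqcup\{*\}$ as the set of legs, and let $I$ split off $I\times\{1,2\}$. This covers the nestohedra of connected building sets \cite{Po}, and so the cyclohedra and permutahedra.
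\end{ex}

Now let $P\subseteq\R^d$ be a nonempty polytope. Let $h(y)=\max_{p\in P}\la y,p\ra$, and let $P^y$ be the face on which the maximum is attained. For each nonempty proper subset $J\subset[n]$ choose $u_J\in\R^d$, subject only to $u_{J^c}=-u_J$. A continuous map from a metric tree to $\R^d$ has \emph{velocities $u$} if its derivative is $u_J$ along each edge or leg pointing to $J$. Such a map is unique up to translation. To fix the translation, choose numbers $\rho_1,\dots,\rho_n\geq0$ with sum $1$, and put $\rho(J)=\sum_{j\in J}\rho_j$.

\begin{defn}\label{DEF:labeled}
Let $z=(\omega,y)\in\R^m\times\R^d$, with $\omega$ as in \eqref{EQN:omega}. Give the edges of $S$ the lengths $\ell_e$, and make its legs half-lines. Let $\phi$ be the map with velocities $u$ such that $\sum_j\rho_j\phi(v_j)=y$, where $v_j$ is the vertex of $S$ on the leg $j$. The function
\[
g=h\circ\phi
\]
is convex and piecewise affine on each branch. Insert a bivalent vertex at each corner of $g$ in the interior of a branch, and label every vertex $v$, old or new, by the face $F_v=P^{\phi(v)}$. The resulting labeled tree, with lengths forgotten, is the \emph{type} of $z$. The set of all types is denoted by $\T(K,P,u)$. It is finite and does not depend on $\rho$.

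For two types, we call $T'$ an \emph{expansion} of $T$, and write $T'\leq T$, if the tree $T$ is obtained by contracting a possibly empty set of edges of $T'$, and the label of each vertex of $T'$ is contained in the label of its image.
\end{defn}

For a type $T$, let $D_T$ be the polyhedral cone of all families $\xi=(y_v,\lambda_f)$, with a vector $y_v\in\R^d$ for each vertex and a number $\lambda_f\geq0$ for each edge, such that
\[
F_v\subseteq P^{y_v},\qquad y_{v'}-y_v=\lambda_fu_J\quad\text{if $f$ runs from $v$ to $v'$ and points to $J$}.
\]
For $e\in S_T$, let $\ell_e$ be the sum of the $\lambda_f$ over the edges $f$ that subdivide $e$. We define a linear map $\pi$ and a cone $C_T$ by
\[
\pi(\xi)=\Big(\sum_{e\in S_T}\ell_e\nu_e,\ \sum_j\rho_jy_{v_j}\Big),\qquad C_T=\pi(D_T).
\]

\begin{lem}\label{LEM:degenerate}
For $\xi\in D_T$, the type of $\pi(\xi)$ is obtained from $T$ by contracting the edges with $\lambda_f=0$ and labeling the image of $v$ by $P^{y_v}$. Each remaining edge $f$ has length $\lambda_f$, and the slope of $g$ on it depends only on $T$ and $f$.
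\end{lem}
\begin{proof}
We use three elementary properties of the support function $h$.
\begin{itemize}
\item It is affine on a segment $[y,y']$ if and only if $P^y\cap P^{y'}\neq\varnothing$.
\item It is affine on a ray $y+\R_{\geq0}u_J$ if and only if $P^y\cap P^{u_J}\neq\varnothing$.
\item The function $t\mapsto h(y+tu_J)$ has a corner at $0$ if and only if $\la u_J,\cdot\ra$ is not constant on $P^y$.
\end{itemize}
As $T$ is a type, its labels satisfy these three conditions at its edges, legs and bivalent vertices, respectively. The larger faces $P^{y_v}$ therefore satisfy them too.

Give $T$ the lengths $\lambda_f$ and contract the edges of length zero. We get a subdivision of the metric tree of $\pi(\xi)$, with $\phi(v)=y_v$. By the above, $g$ is affine on its edges and legs. Each of its bivalent vertices comes from bivalent vertices of $T$, and so is a corner of $g$. This identifies the type. On an edge from $v$ to $v'$ pointing to $J$, the slope is $\la u_J,p\ra$ for any $p\in F_v\cap F_{v'}$.
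\end{proof}

\begin{lem}\label{LEM:fan}
The cones $C_T$ form a complete fan in $\R^m\times\R^d$, and $\pi:D_T\to C_T$ is a linear isomorphism. The relative interior $\ri C_T$ is the set of points of type $T$. The faces of $C_T$ are the cones $C_{T^*}$ with $T\leq T^*$.
\end{lem}
\begin{proof}
The cone $D_T$ is cut out of a linear space by the inequalities $\lambda_f\geq0$ and $\la y_v,p-q\ra\geq0$, where $p$ is a vertex of $F_v$ and $q$ is a vertex of $P$ outside $F_v$. By Lemma \ref{LEM:degenerate}, the type of $\pi(\xi)$ depends only on which inequalities are tight, and it equals $T$ exactly when none is. Each point of type $T$ comes from a unique such $\xi$, which is read off from its metric tree. In particular such $\xi$ exist, so they form $\ri D_T$. Hence $\pi$ is injective on the span of $D_T$, and the points of type $T$ form $\ri C_T$.

It also follows that on the relative interior of each face of $C_T$ the type is a constant $T^*$, with $T\leq T^*$. Conversely, let $T\leq T^*$. Assigning length zero to the contracted edges maps $D_{T^*}$ into $D_T$, so $C_{T^*}\subseteq C_T$. The relatively open convex set $\ri C_{T^*}$ lies in the relative interior of a single face $G$ of $C_T$. All of $\ri G$ then has type $T^*$, so $G=C_{T^*}$. Thus our collection of cones is closed under taking faces, and its relative interiors partition $\R^m\times\R^d$.
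\end{proof}

We now turn to directed trees. As in \cite{PT}, let $\alpha$ be a word of length $n$ in the letters $\ii$ (incoming) and $\oo$ (outgoing). Let $O\subseteq[n]$ be the set of outgoing positions, and assume $k=|O|\geq1$.

\begin{defn}\label{DEF:directed}
Let $T$ be a tree such that $S_T$ is a $K$-tree. An \emph{$\alpha$-flow} on $T$ is an orientation of its edges and legs for which $O$ is the set of outgoing legs and no vertex is a sink.
\begin{enumerate}
\item An \emph{$\alpha$-tree} is such a tree with an $\alpha$-flow for which every bivalent vertex is a source.
\item An \emph{$(\alpha_1,\dots,\alpha_r)$-tree} is such a tree with an $\alpha_i$-flow for each $i$, where every bivalent vertex is a source of at least one of the flows.
\item A \emph{painted $\alpha$-tree} is such a tree with an $\alpha$-flow and a sign $-$, $0$ or $+$ at each vertex, subject to the following rules.
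\begin{itemize}
\item The signs at the tail and head of an edge are $(-,-)$, $(-,0)$, $(0,+)$ or $(+,+)$.
\item No incoming leg meets a $+$ vertex, and no outgoing leg meets a $-$ vertex.
\item Every bivalent vertex is a source or has sign $0$.
\end{itemize}
\end{enumerate}
In each case $T'\leq T$ means that $T$ is obtained by contracting a set of edges of $T'$. In (3), each vertex must keep its sign or receive the sign $0$.
\end{defn}

Suppose that $K$ is an associahedron. Then (1) is the poset of \cite{PT}. For $k=1$, (3) is the poset of painted trees of \cite{F}, where the vertices of sign $0$ mark the boundary of the paint. In (2), take leg $1$ as a root, let all other legs be outgoing for all flows, and put at each vertex one pebble of color $i$ fewer than its outdegree in the $i$th flow. This is the bijection of \cite[Section 2.1]{P} applied to each color. It gives the pebble trees with $n-1$ leaves, the balanced colors being those for which the root is outgoing.

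Let $\be_i$ be the standard basis of $\R^O$, and set
\[
\Delta_\alpha=\conv\{\be_i:i\in O\},\qquad u^\alpha_J=\sum_{i\in O\cap J}\be_i-\sum_{i\in O\setminus J}\be_i .
\]

\begin{lem}\label{LEM:flow}
On a given metric tree, $\phi\mapsto\gamma=\max_i\phi_i$ is a bijection from the maps with velocities $u^\alpha$ to the continuous functions that increase with slope $1$ along an $\alpha$-flow on some subdivision. The face $\Delta_\alpha^{\phi(v)}$ is spanned by those $\be_i$ for which the path from $v$ to the end of leg $i$ follows this flow.
\end{lem}
\begin{proof}
The coordinate $\phi_i$ increases with slope $1$ along the path from any point to the end of leg $i$. Let $\gamma$ be a piecewise affine function with slopes $\pm1$ that agrees with $\phi_i$ far out on that leg. Then $\gamma-\phi_i$ decreases weakly to $0$ along the path. So $\gamma\geq\phi_i$, with equality at a point exactly when $\gamma$ increases along the whole path from that point.

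This applies to $\gamma=\max_i\phi_i$. Indeed, moving outward on leg $j$, every coordinate decreases except for $\phi_j$ when $j\in O$. Orienting the tree by increasing $\gamma$ thus gives the prescribed directions at the legs and the stated faces. There is no sink, because at each point some coordinate attains the maximum.

Conversely, given $\gamma$, we must take $\phi_i$ to be the function with the prescribed slopes that agrees with $\gamma$ far out on leg $i$. Following the flow from any point leads out through some leg, so $\gamma=\max_i\phi_i$ by the first paragraph.
\end{proof}

\begin{prop}\label{PROP:examples}
The three posets of Definition \ref{DEF:directed} are isomorphic to $\T(K,P,u)$ for the following data, respectively:
\begin{enumerate}
\item $P=\Delta_\alpha$ and $u=u^\alpha$;
\item $P=\Delta_{\alpha_1}\times\dots\times\Delta_{\alpha_r}$ and $u=(u^{\alpha_1},\dots,u^{\alpha_r})$;
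\item $P=\conv(\Delta_\alpha\cup2\Delta_\alpha)$ and $u=u^\alpha$.
\end{enumerate}
\end{prop}
\begin{proof}
In (1) we have $g=\gamma$, whose corners are the bivalent sources. By Lemma \ref{LEM:flow}, each type gives an $\alpha$-tree, each $\alpha$-tree occurs, and the flow determines the labels. The labels also determine the flow: for an edge with ends $v$ and $v'$, the face $F_v\cap F_{v'}$ is nonempty, and the edge is directed toward leg $i$ for every $\be_i$ in this face. This rule shows that an expansion of types preserves the directions of the uncontracted edges. Conversely, contracting edges preserves directed paths, so it can only enlarge labels.

In (2), $g$ is a sum of $r$ functions as in (1), each convex on every branch. Its set of corners is the union of theirs, and the same argument applies in each factor.

In (3) we have $g=\max(\gamma,2\gamma)$, whose corners are the corners and the zeros of $\gamma$. If $F=\Delta_\alpha^{\phi(v)}$, then the label of $v$ is $F$, $\conv(F\cup2F)$ or $2F$, according as $\gamma(v)$ is negative, zero or positive. A type thus records a flow together with the signs of $\gamma$, and these form a painted $\alpha$-tree. One label is contained in another exactly when the faces $F$ are nested and the sign is kept or becomes $0$. So the two orders agree.

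It remains to realize a given painted $\alpha$-tree. Choose a function $\eta$ on its vertices that increases strictly along the flow, and a number $N>\max|\eta|$. Set $\gamma(v)=\eta(v)-N$, $0$ or $\eta(v)+N$ according to the sign of $v$. Give an edge from $v$ to $v'$ the length $\gamma(v')-\gamma(v)>0$, and extend $\gamma$ with slope $1$ along the flow. By the sign rules, $\gamma$ has no zero inside an edge or leg, and every bivalent vertex is a corner or a zero. Lemma \ref{LEM:flow} now gives a map $\phi$ of the required type.
\end{proof}

\section{Convex Realization of the Set of Labeled Trees}\label{SEC:Realization}

In this section, we construct a polytope whose normal fan is the fan of Lemma \ref{LEM:fan}. We first write down its vertices and its support function, and then prove convexity. Fix a number $M$ such that
\[
|\la u_J,p\ra|<M\qquad\text{for all $J$ and all }p\in P.
\]
Orient the legs of each $K$-tree outward and its edges arbitrarily. For a branch $e$, let $v_e$ be its initial vertex, let $J_e$ be the set to which it points, and let $u_e=u_{J_e}$. Put $\sigma_e=0$ if $e$ is an edge, and $\sigma_e=h(u_e)$ if $e$ is a leg. For a vertex $v$ and an edge $e$, put $\theta_{e,v}=1-\rho(J_e)$ if $v$ lies ahead of $e$, and $\theta_{e,v}=-\rho(J_e)$ otherwise. The map of Definition \ref{DEF:labeled} is then given on the vertices of $S$ by
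\begin{equation}\label{EQN:position}
\phi(v)=y+\sum_{e\in S}\theta_{e,v}\ell_eu_e,
\end{equation}
since this formula has the correct differences along edges and the correct weighted average.

Let $T$ be \emph{maximally expanded}, that is, minimal in $\T(K,P,u)$. Then $C_T$ is full-dimensional, and $S_T$ corresponds to a vertex of $K$. Changing $y$ translates $\phi$. So, for generic $z\in C_T$, the vertices of $S_T$ map into the interiors of maximal normal cones of $P$, and the branches meet only maximal cones and walls, the latter transversally. The faces of $P$ encountered along a branch $e$ therefore form an edge path
\begin{equation}\label{EQN:path}
p_0,\ [p_0,p_1],\ p_1,\ \dots,\ p_r,\qquad \la u_e,p_0\ra<\dots<\la u_e,p_r\ra,
\end{equation}
where possibly $r=0$. Here $p_0$ labels $v_e$, the segments label the bivalent vertices, and $p_r$ labels the other end of $e$ if there is one. Knowing $T$ is thus the same as knowing $S_T$ and these paths.

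\begin{defn}\label{DEF:coordinates}
Let $T$ be maximally expanded. For a branch $e$ of $S_T$ with path \eqref{EQN:path}, put $s_i=\la u_e,p_i\ra-\sigma_e$ and
\[
s(e)=s_r,\qquad a_e=\sum_{i=1}^r(s_{i-1}+s_i)(p_i-p_{i-1}).
\]
For a vertex $v$ of $S_T$, labeled by the point $p_v$, put
\[
q_v=12M(\deg v-2)\,p_v-\sum_{e:\,v_e=v}a_e .
\]
Summing over the vertices of $S_T$, define
\[
w_T=\sum_vq_v,\qquad c_e(T)=\sum_v\theta_{e,v}\la u_e,q_v\ra-s(e)^2\quad\text{for }e\in S_T.
\]
Finally, let $x_T\in\R^m$ be the unique solution of $\la\nu_e,x_T\ra=b_e+c_e(T)$ for $e\in S_T$.
\end{defn}

These coordinates arise as gradients. For any $z$, with $S$ and $g$ as in Definition \ref{DEF:labeled}, let
\begin{equation}\label{EQN:Phi}
\Phi(z)=12M\sum_{v}(\deg v-2)\,g(v)-\sum_{e}\int_e(g'-\sigma_e)^2\,dt .
\end{equation}
The sums run over the vertices and the branches of $S$. The integrals are finite because $g'=\sigma_e$ far out on a leg $e$.

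\begin{lem}\label{LEM:linear}
The function $\Phi$ is linear on each closed cone $C_T$, and hence is continuous. If $T$ is maximally expanded, then on $C_T$ we have
\[
\Phi(z)=\la y,w_T\ra+\sum_{e\in S_T}c_e(T)\ell_e ,
\]
and $|c_e(T)|\leq28nM^2$ for all $e\in S_T$.
\end{lem}
\begin{proof}
Let $z=\pi(\xi)$ with $\xi\in D_T$, and choose points $p_v\in F_v$. The quantity $\deg v-2$ adds when an edge is contracted. By Lemma \ref{LEM:degenerate}, the first sum in \eqref{EQN:Phi} therefore equals $\sum_v(\deg v-2)\la y_v,p_v\ra$, taken over the vertices of $T$, even when some lengths vanish. By the same lemma, the second sum is a combination of the $\lambda_f$ with coefficients depending only on $T$. This proves linearity.

Now let $T$ be maximally expanded and $z\in\ri C_T$. The $i$th corner on a branch $e$ occurs at the time $t_i$ with $\la\phi(v_e)+t_iu_e,p_i-p_{i-1}\ra=0$. That is, $t_i(s_i-s_{i-1})=-\la\phi(v_e),p_i-p_{i-1}\ra$. Summation by parts gives
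\[
\int_e(g'-\sigma_e)^2dt=s_r^2\ell_e-\sum_{i=1}^r(s_i^2-s_{i-1}^2)t_i=s(e)^2\ell_e+\la\phi(v_e),a_e\ra ,
\]
where for a leg $s_r=0$ and the term with $\ell_e$ is omitted. Thus
\[
\Phi(z)=\sum_v\la\phi(v),q_v\ra-\sum_{e\in S_T}s(e)^2\ell_e,
\]
and \eqref{EQN:position} gives the stated formula.

For the bound, rewrite
\[
a_e=2s_rp_r-2s_0p_0-\sum_{i=1}^r(s_i-s_{i-1})(p_{i-1}+p_i).
\]
The $s_i$ increase, and $|s_0|+|s_r|\leq2M$ for both edges and legs. Hence $|\la u_J,a_e\ra|\leq8M^2$ for every $J$. There are at most $2n-3$ branches, $\sum_v(\deg v-2)=n-2$, and $|\theta_{e,v}|\leq1$. We conclude that
\[
|c_e(T)|\leq12(n-2)M^2+8(2n-3)M^2+M^2\leq28nM^2.\qedhere
\]
\end{proof}

To prove convexity, we look at one branch at a time. Fix $J$. For $y\in\R^d$ and $0\leq\ell\leq\infty$, let $g(t)=h(y+tu_J)$ for real $t$ with $0\leq t\leq\ell$. Put $\mu=M$ if $\ell<\infty$, and $\mu=h(u_J)$ if $\ell=\infty$. Define
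\[
\psi_s(y,\ell)=\min_{t}\big(g(t)-st\big),\qquad E(y,\ell)=2\int_{-M}^{\mu}\psi_s(y,\ell)\,ds .
\]
For $s\in[-M,\mu]$ the minimum is attained at one of the finitely many endpoints and corners of $g$, so it is continuous in $s$.

\begin{lem}\label{LEM:branch}\quad
\begin{enumerate}
\item We have
\[
E(y,\ell)=\begin{cases}2M\big(g(0)+g(\ell)\big)-M^2\ell-\int_0^\ell (g')^2\,dt&\text{if }\ell<\infty,\\[2pt]
2\big(M+h(u_J)\big)g(0)-\int_0^\infty\big(g'-h(u_J)\big)^2dt&\text{if }\ell=\infty.\end{cases}
\]
\item If $\ell$ and $\tilde\ell$ are both finite or both infinite, then
\[
E(y+\tilde y,\ell+\tilde\ell)\leq E(y,\ell)+E(\tilde y,\tilde\ell).
\]
\item If equality holds in (2), then each face $P^{y+tu_J}$ with $0\leq t\leq\ell$ meets some face $P^{\tilde y+\tilde tu_J}$ with $0\leq\tilde t\leq\tilde\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $g'$ is weakly increasing, $\psi_s=g(0)-\int_0^\ell\max(s-g',0)\,dt$. As $-M<g'\leq\mu$, integrating over $s$ gives $E=2(M+\mu)g(0)-\int_0^\ell(\mu-g')^2dt$. This is (1), after expanding the square in the finite case.

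Let $t$ and $\tilde t$ be any minimizers for $\psi_s(y,\ell)$ and $\psi_s(\tilde y,\tilde\ell)$. Since $h$ is subadditive,
\begin{align*}
\psi_s(y+\tilde y,\ell+\tilde\ell)&\leq h\big((y+tu_J)+(\tilde y+\tilde tu_J)\big)-s(t+\tilde t)\\
&\leq\psi_s(y,\ell)+\psi_s(\tilde y,\tilde\ell).
\end{align*}
Integrating proves (2). If the integrals are equal, then by continuity both inequalities are equalities for every $s\in[-M,\mu]$. So $h$ is additive on the two vectors $y+tu_J$ and $\tilde y+\tilde tu_J$, which means that their faces meet. Every $t$ is a minimizer for some $s\in[-M,\mu]$, namely for $s=\la u_J,p\ra$ with $p\in P^{y+tu_J}$. This proves (3).
\end{proof}

\begin{lem}\label{LEM:convex}
Let $S$ be the $K$-tree of a vertex of $K$, and let $R_S$ be the open cone of all $(\omega,y)$ whose tree in \eqref{EQN:omega} is $S$. Then $\Phi$ is convex on $R_S$. If $T\neq\tilde T$ are maximally expanded with $S_T=S_{\tilde T}=S$, then $\Phi$ is given by different linear functions on $C_T$ and $C_{\tilde T}$.
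\end{lem}
\begin{proof}
Write $E_e$ for the function $E$ with $J=J_e$, and put $\ell_e=\infty$ for legs. By Lemma \ref{LEM:branch}(1), on $R_S$ we have
\begin{equation}\label{EQN:decomposition}
\Phi(z)=\sum_{\text{branches }e}E_e\big(\phi(v_e),\ell_e\big)+M^2\sum_{e\in S}\ell_e+\sum_v\beta_v\,h\big(\phi(v)\big)
\end{equation}
for certain constants $\beta_v$. In the first sum, each branch at $v$ contributes at most $4M$ to the coefficient of $g(v)$. Therefore
\[
\beta_v\geq12M(\deg v-2)-4M\deg v=8M(\deg v-3)\geq0 .
\]
The edge lengths and the points $\phi(v)$ are linear in $z\in R_S$, by \eqref{EQN:omega} and \eqref{EQN:position}. So every term of \eqref{EQN:decomposition} is subadditive. As $\Phi$ is positively homogeneous, it is convex on $R_S$.

Suppose that $\Phi$ equals the same linear function $L$ on $C_T$ and $C_{\tilde T}$. Since $\Phi$ is convex and agrees with $L$ on an open set, $\Phi\geq L$ on $R_S$. For generic $z\in C_T$ and $\tilde z\in C_{\tilde T}$ we get $\Phi(z+\tilde z)\geq\Phi(z)+\Phi(\tilde z)$. Hence every term of \eqref{EQN:decomposition} is additive on $z$ and $\tilde z$. Let $(p_i)$ and $(\tilde p_j)$ be the two paths \eqref{EQN:path} on some branch $e$. By Lemma \ref{LEM:branch}(3), each $p_i$ lies in a vertex or an edge of the second path, so it is one of the $\tilde p_j$. By symmetry the two paths have the same vertices. Both are ordered by $\la u_e,\cdot\ra$, so they coincide. This holds on every branch, and so $T=\tilde T$.
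\end{proof}

We can now prove the main result. Its hypothesis on the margin can always be met by dilating $K$, which does not change $\T(K,P,u)$.

\begin{thm}\label{THM:main}
Let $K$ be a tree polytope with margin $28nM^2$. Then
\[
Z=\conv\{(x_T,w_T):T\in\T(K,P,u)\text{ is maximally expanded}\}
\]
has dimension $\dim K+\dim P$, and its normal fan consists of the cones $C_T$. The map
\[
T\mapsto\conv\{(x_{T'},w_{T'}):T'\leq T\text{ is maximally expanded}\}
\]
is an isomorphism from $\T(K,P,u)$ to the poset of nonempty faces of $Z$.
\end{thm}
\begin{proof}
Let $H(z)=\max_{x\in K}\la\omega,x\ra+\Phi(z)$. The first term equals $\sum_{e\in S}\ell_eb_e$. By Lemma \ref{LEM:linear}, $H$ is continuous, and on a maximal cone $C_T$ it equals
\[
L_T(z)=\la\omega,x_T\ra+\la y,w_T\ra .
\]
We claim that if two maximal cones $C_T$ and $C_{\tilde T}$ share a wall, then $L_{\tilde T}>L_T$ on the interior of $C_{\tilde T}$.

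If $S_T=S_{\tilde T}$, then by Lemma \ref{LEM:convex} the linear function $L_{\tilde T}-L_T$ is nonzero and is nonnegative on this open set. It is therefore positive there.

If $S_T\neq S_{\tilde T}$, then the wall lies in the closures of both $R_{S_T}$ and $R_{S_{\tilde T}}$. The two trees thus have $m-1$ common edges $e$, and the wall spans the product of $\R^d$ with the span of these $\nu_e$. Since $L_T=L_{\tilde T}$ on that hyperplane, we have $w_T=w_{\tilde T}$, and $c_e(T)=c_e(\tilde T)$ for each common edge. We may therefore define a polytope $K'$ by adding $c_e(T)$ to $b_e$ for $e\in S_T$, and adding $c_e(\tilde T)$ to $b_e$ for the remaining edge of $S_{\tilde T}$. By the bound in Lemma \ref{LEM:linear}, $K'$ has the same normal fan as $K$. Its vertices for $S_T$ and $S_{\tilde T}$ are $x_T$ and $x_{\tilde T}$. Hence $L_{\tilde T}(z)-L_T(z)=\la\omega,x_{\tilde T}-x_T\ra>0$ on $R_{S_{\tilde T}}$, and the claim follows.

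A generic line meets only maximal cones and walls. By the claim, $H$ is convex on such a line and has a corner at each wall. By continuity $H$ is convex everywhere, so $H=\max_TL_T$ is the support function of $Z$. The normal cone of $Z$ at $(x_T,w_T)$ is the convex set $\{H=L_T\}$, which contains $C_T$. If it were larger, it would contain a generic segment crossing a wall of $C_T$, and $H$ would have no corner there. Thus the maximal normal cones of $Z$ are the maximal cones $C_T$, and Lemma \ref{LEM:fan} gives the face poset.

The smallest cone belongs to the type of $z=0$, which is the corolla labeled by $P$. This cone is $\{0\}\times\{y:P^y=P\}$, of dimension $d-\dim P$. So $\dim Z=m+\dim P$.
\end{proof}

The weights $\rho_j$ can be chosen to give $Z$ additional properties.

\begin{cor}\label{COR:choices}\quad
\begin{enumerate}
\item Let $\rho_1=1$. Then the normal fan of $Z$ refines that of $K\times P$. If moreover $M$, the $b_e$, the $u_J$ and the vertices of $P$ are integral, and the $\nu_e$ at each vertex of $K$ form a basis of $\mathbb Z^m$, then $Z$ is a lattice polytope.
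\item Let all $\rho_j=1/n$. Let $\tau$ be a permutation of the legs, and let $A$ and $A'$ be orthogonal maps with $AK=K$, $A\nu_e=\nu_{\tau e}$, $A'P=P$ and $A'u_J=u_{\tau J}$. Then $A\times A'$ preserves $Z$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1), the type of $(\omega,y)$ determines $S$ and the label $P^y$ of $v_1$. Integrality is read off from Definition \ref{DEF:coordinates}. In (2), the point $(A\omega,A'y)$ gives the map $A'\circ\phi$ on the same metric tree with its legs renumbered. The function $g$ is unchanged, and hence so is $H$.
\end{proof}

\begin{cor}\label{COR:painted}
For every tree polytope $K$, each poset of Definition \ref{DEF:directed} is the poset of nonempty faces of a convex polytope. For painted $\alpha$-trees this polytope has dimension $\dim K+k$, and the codimension of a face is the number of vertices with nonzero sign in its tree.
\end{cor}
\begin{proof}
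All but the last assertion follows from Proposition \ref{PROP:examples} and Theorem \ref{THM:main}. In the painted case $Z$ is full-dimensional, so the face for $T$ has codimension $\dim D_T$. The values $\gamma(v)$ are linear on $D_T$, and by Lemma \ref{LEM:flow} they determine a point of $\ri D_T$. They vanish at the vertices of sign $0$, and are otherwise restricted only by strict inequalities.
\end{proof}

\begin{ex}\label{EX:painted}
Let $K$ be an associahedron. The painted $\alpha$-trees then form a polytope of dimension $n+k-3$. A facet has either a single $-$ vertex whose outputs all enter vertices of sign $0$, or a single $+$ vertex whose inputs all come from vertices of sign $0$. These are the two shapes of composition in the equation for a morphism of pre-Calabi--Yau algebras \cite{KTV}.

For $\alpha=(\oo\oo\ii)$ and $M=3$, Definition \ref{DEF:coordinates} gives the hexagon with vertices
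\[
(33,5),\quad(60,5),\quad(63,8),\quad(8,63),\quad(5,60),\quad(5,33).
\]

For $\alpha=(\oo\oo\oo)$ there are three maximally expanded $\alpha$-trees, each with two sources feeding a trivalent vertex. Each has five paintings in which these three vertices have nonzero signs: one where the trivalent vertex is negative and four where it is positive. We obtain a $3$-polytope with $15$ vertices. Since this number is odd, the polytope is not simple.
\end{ex}

\section{Vertices of the Directed Planar Tree Complex in Convex Position}\label{SEC:Vertices}

In this section, we return to the subdivision of \cite{PT} and move its vertices into convex position. The argument is independent of Section \ref{SEC:Realization}.

Let $K$ be any convex realization of the associahedron $K_{n-1}$, with margin $B>0$. Write $x_S$ for the vertex of $K$ belonging to a trivalent tree $S$. Let $Q$ be a convex $n$-gon whose sides are numbered cyclically by the legs. A reduced planar tree is dual to a subdivision of $Q$, with one cell for each vertex. Put
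\[
\Delta_Q=\area(Q)\cdot\Delta_\alpha\subseteq\R^O .
\]
In a maximally expanded $\alpha$-tree $T$, the tree $S_T$ is trivalent and each of its vertices has outdegree one in $T$ \cite[Section 2]{PT}. Each triangle of $Q$ thus drains to one outgoing leg. Let $w^Q_T\in\Delta_Q$ list the total area draining to each of these legs. When $K$ is the secondary polytope of $Q$, identified with a polytope in $\R^{n-3}$, the cells of the assocoipahedron are by \cite[Definition 3.5]{PT}
\[
Z_T=\conv\{(x_{S_{T'}},w^Q_{T'}):T'\leq T\text{ is maximally expanded}\}\subseteq K\times\Delta_Q .
\]
We use the same notation for any realization $K$.

\begin{defn}\label{DEF:Zeps}
For a nonempty proper cyclic interval $J$, let $Q_J$ be the convex hull of the sides in $J$, and put
\[
\delta_J(w)=\sum_{i\in O\cap J}w_i-\area(Q_J).
\]
On $\Delta_Q$ we have $\delta_{J^c}=-\delta_J$ and $|\delta_J|\leq\area(Q)$. Let $Z^\eps_\alpha$ be the set of $(x,w)\in\R^{n-3}\times\Delta_Q$ such that
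\[
\la\nu_e,x\ra+\eps\,|\delta_J(w)|\leq b_e\qquad\text{for every facet $e=J|J^c$ of $K$.}
\]
\end{defn}

\begin{thm}\label{THM:perturb}
For $0<\eps\leq B/\area(Q)$, the set $Z_\alpha^\eps$ is a simple convex polytope whose poset of nonempty faces is the poset of $\alpha$-trees. The vertex for a maximally expanded $T$ is $(x_{S_T}-\eps\eta_T,\,w_T^Q)$, where $\eta_T$ is determined by
\[
\la\nu_e,\eta_T\ra=|\delta_J(w^Q_T)|\qquad\text{for }e=J|J^c\in S_T .
\]
For every $\alpha$-tree $T$, the face indexed by $T$ converges to $Z_T$ in the Hausdorff metric as $\eps\to0$.
\end{thm}
\begin{proof}
Within the hyperplane $\sum w_i=\area(Q)$, the set $Z^\eps_\alpha$ is given by linear inequalities, which we index by subsets of $[n]$. Each part $J$ of a facet split $e$ indexes $\la\nu_e,x\ra+\eps\delta_J(w)\leq b_e$. For $j\in O$, the set $[n]\setminus\{j\}$ indexes $w_j\geq0$. By the choice of $\eps$, the fiber over each $w\in\Delta_Q$ is a polytope with the same normal fan as $K$. In particular $Z^\eps_\alpha$ is a polytope. For an $\alpha$-tree $T$, let $I(T)$ be the collection of sets to which its directed edges point. It determines $T$. We show that the collections $I(T)$ are exactly the sets of inequalities that are tight at points of $Z^\eps_\alpha$.

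Given $(x,w)\in Z_\alpha^\eps$, let $S$ be the tree of the face of the fiber that contains $x$ in its relative interior. Direct each edge or outgoing leg of $S$ toward the side $J$ with $\delta_J(w)>0$. If instead $\delta_J(w)=0$, insert a bivalent source. This is consistent with $\alpha$, because $\delta_{\{j\}}(w)=w_j\geq0$ for $j\in O$. Direct the remaining legs inward, noting that $\delta_{\{j\}}=0$ for them. At a vertex $v$ of $S$, the numbers $\delta_J(w)$ for the branches pointing away from $v$ add up to the area of the cell of $v$. One of them is therefore positive, and $v$ is not a sink. We have constructed an $\alpha$-tree $T$, and the inequalities tight at $(x,w)$ are exactly those indexed by $I(T)$.

Conversely, let $T$ be an $\alpha$-tree. Let each vertex of $S_T$ produce an amount of fluid equal to the area of its cell, while bivalent sources and incoming legs produce none. Let each vertex pass on all that it produces or receives, in equal parts, along its outgoing edges and legs. The amounts leaving through the outgoing legs form a point $w\in\Delta_Q$. By conservation, the net flow through a branch toward $J$ is $\delta_J(w)$. On an edge or outgoing leg of $S_T$, this is zero if the branch carries a bivalent source, and is positive in the direction given by $T$ otherwise. Choose $x$ in the relative interior of the face $S_T$ of the fiber over $w$. Then the preceding construction returns $T$.

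The faces of $Z^\eps_\alpha$ therefore correspond to the collections $I(T)$, ordered by reverse inclusion. Contracting an edge of an $\alpha$-tree gives an $\alpha$-tree and deletes one element of $I(T)$. Hence $I(T)\subseteq I(T')$ if and only if $T'\leq T$. It also follows that the faces containing a given vertex form a Boolean lattice, so the polytope is simple.

If $T$ is maximally expanded, the fluid construction gives $w=w_T^Q$, and the tight inequalities give $x=x_{S_T}-\eps\eta_T$. Each face is the convex hull of its vertices, which proves the convergence.
\end{proof}

\begin{rem}
Theorem \ref{THM:perturb} relates the faces of a convex polytope to a subdivision of $K\times\Delta_Q$, whereas for general $P$ Corollary \ref{COR:choices} gives only a refinement of normal fans. We do not know for which $P$ and $u$ the polytope of Theorem \ref{THM:main} can be flattened onto a subdivision of $K\times P$. The question in \cite{PT} of a closed formula for the number of vertices of every assocoipahedron is also not addressed here.
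\end{rem}

\begin{thebibliography}{KTV}

\bibitem[AD]{AD} F.~Ardila, J.~Doker, \emph{Lifted generalized permutahedra and composition polynomials}, Adv. in Appl. Math. 50 (2013).

\bibitem[BS]{BS} L.~Billera, B.~Sturmfels, \emph{Fiber polytopes}, Ann. of Math. 135 (1992).

\bibitem[CP]{CP} F.~Chapoton, V.~Pilaud, \emph{Shuffles of deformed permutahedra, multiplihedra, constrainahedra, and biassociahedra}, Ann. H. Lebesgue 7 (2024).

\bibitem[DF]{DF} S.~Devadoss, S.~Forcey, \emph{Marked tubes and the graph multiplihedron}, Algebr. Geom. Topol. 8 (2008).

\bibitem[F]{F} S.~Forcey, \emph{Convex hull realizations of the multiplihedra}, Topology Appl. 156 (2008); arXiv:0706.3226.

\bibitem[FGT]{FGT} S.~Forcey, R.~Glew, C.~Tapo, \emph{Acyclic poset multiplihedra and their quotients}, arXiv:2607.18651.

\bibitem[KP]{KP} G.~Kerr, S.~Palcic, \emph{Painted tropical complexes}, arXiv:2308.07409.

\bibitem[KTV]{KTV} M.~Kontsevich, A.~Takeda, Y.~Vlassopoulos, \emph{Pre-Calabi--Yau algebras and topological quantum field theories}, arXiv:2112.14667.

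\bibitem[P]{P} V.~Pilaud, \emph{Pebble trees}, Canad. J. Math. (2025), doi:10.4153/S0008414X25000094; arXiv:2205.06686.

\bibitem[PT]{PT} K.~Poirier, T.~Tradler, \emph{The combinatorics of directed planar trees}, J. Combin. Theory Ser. A 160 (2018); arXiv:1704.05557.

\bibitem[Po]{Po} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009); arXiv:math/0507163.

\bibitem[R]{R} D.~Ranganathan, \emph{Skeletons of stable maps I: rational curves in toric varieties}, J. Lond. Math. Soc. 95 (2017); arXiv:1506.03754.

\bibitem[S]{S} J.~Stasheff, \emph{Homotopy associativity of $H$-spaces. I}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem[TZ]{TZ} T.~Tradler, M.~Zeinalian, \emph{Algebraic string operations}, $K$-Theory 38 (2007).

\end{thebibliography}

\end{document}
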